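\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{{#1}\right\}}
\newcommand{\fdp}{\mathsf{FDP}}
\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\Sbh}{\widehat{S}_{\textnormal{BH}}}
\newcommand{\nulls}{\mathcal{H}_0}
\newcommand{\Pois}{\textnormal{Pois}}
\newcommand{\Bin}{\textnormal{Bin}}

\title{Sharper false discovery rate bounds\\ for independent compound p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Benjamini--Hochberg procedure is run at level $\alpha$ on independent compound p-values, its false discovery rate (FDR) can exceed $\alpha$. Barber and Samworth showed that the worst-case inflation factor lies between $7/6$ and $1.93$. We prove that it lies between $1.3$ and $1.55$: the FDR is always at most $1.55\alpha$, and it can exceed $1.3\alpha$ at the conventional levels $\alpha=0.1$, $0.05$ and $0.01$. We do not determine the optimal factor in general, but we obtain sharp answers in two special cases. With at most two true nulls, the optimal factor is $4-2\sqrt2$. Under the global null, the worst-case FDR is $\alpha+\alpha^2/2+\mathcal{O}(\alpha^3)$.
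\end{abstract}

\section{Introduction}

Consider $m$ null hypotheses, of which those indexed by an unknown set $\nulls\subseteq[m]:=\{1,\dots,m\}$ are true. Given statistics $p_1,\dots,p_m\in[0,1]$ and a level $\alpha$, the Benjamini--Hochberg (BH) procedure \citep{bh} finds the largest $k\in\{0,\dots,m\}$ for which at least $k$ of the $p_i$'s are at most $\alpha k/m$. It then rejects the set $\Sbh=\{i:p_i\le\alpha k/m\}$. Its false discovery proportion and false discovery rate are
\[\fdp=\frac{|\Sbh\cap\nulls|}{1\vee|\Sbh|},\qquad \fdr=\EE{\fdp}.\]
For independent p-values, $\fdr\le\alpha$. In this paper we assume only that $p_1,\dots,p_m$ are \emph{compound p-values} \citep{armstrong,iwr}, meaning that
\begin{equation}\label{eqn:compound}
\sum_{i\in\nulls}\PP{p_i\le t}\le mt\quad\textnormal{for all }t\in[0,1].
\end{equation}
Such statistics arise, for instance, when permutation or Monte Carlo null distributions are pooled across tests. We call the $p_i$'s \emph{independent} if the null values are mutually independent and are independent of the vector of non-null values. Our object of study is
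\[C_*=\sup\frac{\fdr}{\alpha},\]
where the supremum is over $\alpha\in(0,1]$, $m$, $\nulls$, and all independent compound p-values.

\subsection{Background: known bounds}

\citet{armstrong} proved that $\fdr\le\alpha(1+\frac12+\dots+\frac1m)$ under~\eqref{eqn:compound} with arbitrary dependence, and that the FDR can exceed $\alpha$ even under independence. \citet{bs} established that $C_*$ is finite, with
\begin{equation}\label{eqn:old}
\tfrac76\le C_*\le1.93.
\end{equation}
Under the global null, they placed the worst-case FDR between $\alpha+\alpha^2/4$ (for $\alpha\le2/3$) and $\alpha+2\alpha^2$. To our knowledge these are the best bounds available. In recent work, \citet{zbi} quote the upper bound in~\eqref{eqn:old}, and \citet{df} quote the lower bound.

\subsection{Contributions and outline}

We improve both sides of~\eqref{eqn:old}, with no additional assumptions, to
\[1.3<C_*\le1.55.\]
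This removes about two thirds of the gap, but does not close it. Section~\ref{sec:main} states these bounds, together with sharp results for two true nulls and for the global null. Section~\ref{sec:discussion} describes the earlier work on which the proofs rely, and what remains open. The proofs are in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Results under independence}

We start with the upper bound.

\begin{theorem}[Upper bound under independence]\label{thm:upper}
For every $\alpha\in[0,1]$, $m\ge1$ and $\nulls\subseteq[m]$, the BH procedure at level $\alpha$, applied to independent compound p-values, has
\[\fdr\le1.55\alpha.\]
\end{theorem}

An analyst who needs $\fdr\le q$ may therefore run BH at level $q/1.55$, which is about $24\%$ higher than $q/1.93$. This applies in particular to the pooled permutation and Monte Carlo constructions of \citet[Section~3]{bs}, which are conditionally independent compound p-values.

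Like the proof of~\eqref{eqn:old}, our argument is an induction on the number $\ell$ of false discoveries. There are two new ingredients. First, we treat the cases $\ell=1$ and $\ell=2$ jointly and without loss. Second, for larger $\ell$ we replace a tail probability $\PP{N\ge\ell}$, where $N$ counts small null $p_i$'s, by the smaller quantity $\PP{N=\ell\mid N\le\ell}$. We then control this quantity by a comparison with the Poisson distribution.

The next result shows that $7/6$ is not the optimal constant.

\begin{proposition}[Lower bound under independence]\label{prop:lower}
Suppose that $1/(10\alpha)$ is a positive integer. For all sufficiently large $m$, there are a set $\nulls\subseteq[m]$ and independent compound p-values for which the BH procedure at level $\alpha$ has
\[\fdr>1.3\alpha.\]
\end{proposition}

The construction combines two nulls that are certain to be small with a large number of nulls that are each rarely small.

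The upper bound carries over to the $(\epsilon,\delta)$-approximate compound p-values of \citet{iwr}. These are defined by replacing the right-hand side of~\eqref{eqn:compound} with $m(t(1+\epsilon)+\delta)$.

\begin{theorem}[Upper bound under approximate validity]\label{thm:approx}
Let $\alpha\in(0,1]$ and $\epsilon,\delta\ge0$, and let $p_1,\dots,p_m$ be independent $(\epsilon,\delta)$-approximate compound p-values. With the convention $0/0=0$, the BH procedure at level $\alpha$ has
\[\EE{\frac{|\Sbh\cap\nulls|}{\frac{m\delta}{\alpha(1+\epsilon)}+|\Sbh|}}\le1.55\alpha(1+\epsilon).\]
\end{theorem}

\subsection{Results with at most two true nulls}

The first stage of the induction gives an exact constant.

\begin{theorem}[Optimal constant for two true nulls]\label{thm:two}
In the setting of Theorem~\ref{thm:upper}, if $|\nulls|\le2$, then
\[\fdr\le(4-2\sqrt2)\alpha.\]
No smaller constant is valid for all $\alpha$ and $m$.
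\end{theorem}

\subsection{Results under the global null}

When $\nulls=[m]$, the proof of \citet[Theorem~4]{bs} gives $\fdr\le\alpha+\frac{\alpha^2}{2(1-\alpha)^2}$. A variant of our construction matches this to second order.

\begin{proposition}[Lower bound under the global null]\label{prop:global}
Fix $\alpha\in(0,1)$. For each $m\ge2$ there are independent compound p-values with $\nulls=[m]$, such that the BH procedure at level $\alpha$ has
\[\liminf_{m\to\infty}\fdr\ge1-(1-\alpha)^2e^\alpha.\]
Consequently, the worst-case FDR under the global null is $\alpha+\alpha^2/2+\mathcal{O}(\alpha^3)$ as $\alpha\to0$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

\subsection{Additional related work}

Conditioning on the non-nulls, inducting on the number of false discoveries, and using the extremal results of \citet{hoeffding} are all ideas taken from \citet{bs}. Where they use the positive correlation of increasing events, we use the monotonicity theorem of \citet{efron}. Our treatment of the first two steps moves one null $p_i$ out of the rejection region, at the price of a factor $1-F_i$, where $F_i$ is its probability of lying in that region. The same device underlies the bounds of \citet{ddr} for heterogeneous tests. Comparisons between binomial and Poisson point probabilities go back to \citet{as}; we prove the version that we need.

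\subsection{Extensions and open questions}

The main open problem is the value of $C_*$. The individual steps of our induction are essentially tight, since each is nearly attained by a Poisson count. The loss comes from optimizing the steps separately: the counts at neighboring thresholds are strongly correlated, and we make little use of this. A substantially better upper bound will need to treat many thresholds together. We expect that $C_*$ is much closer to $1.3$ than to $1.55$, but we have not proved this.

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{S\arabic{theorem}}

\section{Proofs of upper bounds on FDR}

\subsection{Preliminaries: reduction to the nulls}\label{app:prelim}

Label the true nulls $1,\dots,n$, and condition throughout on the non-null values. This does not change the joint law of the nulls. For $i\in[n]$, set
\[k_i=\max\Big\{k\in[m]:i+\sum_{j\notin\nulls}\One{p_j\le\alpha k/m}\ge k\Big\},\qquad s_i=\frac{\alpha k_i}{m},\]
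so that $s_1\le\dots\le s_n$. Define also
\[N_i=\sum_{j=1}^n\One{p_j\le s_i},\qquad t_i=\EE{N_i},\qquad I=\max\{i\in[n]:N_i\ge i\},\]
with $I=0$ if there is no such $i$. By \citet[Lemma~S1]{bs}, $|\Sbh\cap\nulls|=I$, and $|\Sbh|=k_I$ when $I\ge1$. We will bound
\[V_\ell=\sum_{i=1}^\ell\frac{i}{t_i}\PP{I=i},\]
where terms with $t_i=0$, for which $\PP{I=i}=0$, are omitted.

Two properties of the event $\{I\le\ell\}=\{N_i<i\textnormal{ for all }i>\ell\}$ will be used repeatedly. It is preserved when any null $p_j$ is increased, and it implies $N_\ell\le\ell$. In particular, $\{I=\ell\}=\{I\le\ell,\ N_\ell=\ell\}$.

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:approx}, and the bound in Theorem~\ref{thm:two}}

We use three lemmas, which are proved in Appendix~\ref{app:lemmas}. The first starts the induction.

\begin{lemma}\label{lem:two}
If $n\ge2$, then $V_2\le(4-2\sqrt2)\,\PP{I\le2}$.
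\end{lemma}

By a \emph{Bernoulli sum} we mean a sum of finitely many independent Bernoulli variables. For $0<t\le\ell$ and $c\ge1$, define
\begin{align*}
H_\ell(t)&=\sup\big\{\PP{N=\ell\mid N\le\ell}:N\textnormal{ is a Bernoulli sum with mean }t\big\},\\
\Delta_\ell(c)&=\sup_{0<t\le\ell/c}\Big(\frac\ell t-c\Big)H_\ell(t).
\end{align*}

\begin{lemma}\label{lem:hazard}
If $\ell\in[n]$ and $0<t_\ell\le\ell$, then $\PP{I=\ell}\le H_\ell(t_\ell)\,\PP{I\le\ell}$.
\end{lemma}

\begin{lemma}\label{lem:sequence}
There are numbers $1.172=c_2\le c_3\le\cdots$, all less than $1.55$, such that $c_\ell\ge c_{\ell-1}+\Delta_\ell(c_{\ell-1})$ for every $\ell\ge3$.
\end{lemma}

We claim that $V_\ell\le c_\ell\PP{I\le\ell}$ for $2\le\ell\le n$. The case $\ell=2$ follows from Lemma~\ref{lem:two}, since $4-2\sqrt2<1.172$. Suppose that the claim holds for $\ell-1$. If $t_\ell=0$, there is nothing more to prove. Otherwise,
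\[V_\ell\le c_{\ell-1}\PP{I\le\ell}+\Big(\frac{\ell}{t_\ell}-c_{\ell-1}\Big)\PP{I=\ell}.\]
The last term is nonpositive if $t_\ell>\ell/c_{\ell-1}$. If not, it is at most $\Delta_\ell(c_{\ell-1})\PP{I\le\ell}$ by Lemma~\ref{lem:hazard}. This proves the claim.

Hence $V_n\le1.55$, and $V_n\le4-2\sqrt2$ if $n\le2$. (For $n=1$, Markov's inequality gives $V_1\le1$, and the case $n=0$ is trivial.) Under~\eqref{eqn:compound} we have $t_i\le\alpha k_i$, so the conditional FDR is
\[\sum_{i=1}^n\frac{i}{k_i}\PP{I=i}\le\alpha V_n.\]
Averaging over the non-nulls proves Theorem~\ref{thm:upper} and the inequality in Theorem~\ref{thm:two}. Theorem~\ref{thm:approx} follows in the same way from
\[t_i\le\alpha(1+\epsilon)\Big(k_i+\frac{m\delta}{\alpha(1+\epsilon)}\Big).\]

\section{Proofs of lower bounds on FDR}

Let $M$ be a unit-rate Poisson process. For $\theta\in(0,1)$ and $v\ge0$,
\begin{equation}\label{eqn:ballot}
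\PP{M(v+\theta j)\le j\textnormal{ for all integers }j\ge0}=(1-\theta)e^{\theta-v}.
\end{equation}
For $v=\theta$, this is the classical ballot theorem for the Poisson process \citep{takacs}. The event forces $M(v)=0$, so its probability is $e^{-v}$ times a quantity that does not depend on $v$. This gives the general case.

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Define
\[(b_1,b_2,b_3)=(0,\,0.4,\,0.7),\quad b_\ell=1\ \ (\ell\ge4),\qquad u_1=u_2=0,\quad u_\ell=0.6\ell-1.6\ \ (\ell\ge3).\]
Set $t_\ell=1+b_\ell+u_\ell$. Thus $(t_1,t_2,t_3)=(1,\,1.4,\,1.9)$, and $t_\ell=0.6\ell+0.4$ for $\ell\ge4$. The numbers $\kappa_\ell=t_\ell/\alpha$ are strictly increasing positive integers.

\paragraph{The construction.}
Fix $L\ge4$, take $m$ large, and let $n=m-\kappa_L+L$. All the $p_j$'s are independent and take values in $\{t_1/m,\dots,t_L/m,1\}$.
\begin{itemize}
\item There are $\kappa_L-L$ deterministic non-nulls. For each $\ell\le L$, exactly $\kappa_\ell-\ell$ of them are at most $t_\ell/m$.
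\item The nulls satisfy $p_1=t_1/m$ and, for $\ell\le L$,
\[\PP{p_2\le t_\ell/m}=b_\ell,\qquad\PP{p_j\le t_\ell/m}=\frac{u_\ell}{n-2}\quad(3\le j\le n).\]
\end{itemize}
The null distribution functions sum to $t_\ell$ at $t_\ell/m$, so~\eqref{eqn:compound} holds.

In the notation of Appendix~\ref{app:prelim}, we have $k_i=\kappa_i$ for $i\le L$, while $k_i=\kappa_L+i-L$ and $N_i=N_L$ for $i>L$. In the latter case $i/k_i\ge L/\kappa_L$. Therefore
\[\fdp\ge\alpha\,\frac{I_L}{t_{I_L}},\qquad\textnormal{where }I_L=\max\{\ell\le L:N_\ell\ge\ell\}\ge1.\]
As $m\to\infty$, the vector $(N_\ell)_{\ell\le L}$ converges in law to $(N^*_\ell)_{\ell\le L}$, where
\[N^*_\ell=1+\One{U\le b_\ell}+M(u_\ell)\]
and $U$ is uniform on $[0,1]$ and independent of $M$. The index $I^*=\max\{\ell:N^*_\ell\ge\ell\}$ is almost surely finite, and $\ell/t_\ell$ is bounded. Taking $L$ large and then $m$ large, it suffices to show that $\EE{I^*/t_{I^*}}>1.3$.

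\paragraph{Computing the FDR.}
Let $J=\max\{\ell:2+M(u_\ell)\ge\ell\}\ge2$. By~\eqref{eqn:ballot} with $\theta=0.6$,
\[\PP{J=2}=0.4e^{0.4},\qquad\PP{J=\ell}=0.4\,e^{-u_\ell}\frac{u_\ell^{\ell-2}}{(\ell-2)!}\quad(\ell\ge3).\]
If $U\le b_J$, then $I^*=J$. Otherwise $J\le3$ and $I^*=1$. Hence
\[\EE{I^*/t_{I^*}}=1+\sum_{\ell\ge2}\PP{J=\ell}\,b_\ell\Big(\frac{\ell}{t_\ell}-1\Big).\]
The following table gives lower bounds on the terms. The last column uses the fact that $\ell/t_\ell$ increases for $\ell\ge4$.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$\ell$&2&3&4&5&6&7&8&$\ge9$\\\hline
probability&.5967&.0654&.0575&.0451&.0360&.0294&.0243&.1453\\
$b_\ell(\ell/t_\ell-1)$&.1714&.4052&.4285&.4705&.5000&.5217&.5384&.5517
\end{tabular}
\end{center}
The products sum to more than $0.301$, as required.

\subsection{Optimality in Theorem~\ref{thm:two}}

Let $1/\alpha\ge2$ be an integer, let $t_1=1$, and let $t_2\in(1,2)$ be a multiple of $\alpha$. Take $m=t_2/\alpha$, and place $m-2$ non-nulls as in Appendix~\ref{app:lower}, with $L=2$. Let $p_1=1/m$. Let $p_2=t_2/m$ with probability $t_2-1$, and $p_2=1$ otherwise. These are independent compound p-values, and
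\[\frac{\fdr}{\alpha}=(2-t_2)+(t_2-1)\frac{2}{t_2}=4-t_2-\frac{2}{t_2}.\]
The choice $t_2=3/2$ recovers the value $7/6$ of \citet{bs}. Letting $\alpha\to0$ and $t_2\to\sqrt2$ gives $4-2\sqrt2$.

\subsection{Proof of Proposition~\ref{prop:global}}

Let $p_1=\alpha/m$ with probability $\alpha$, and $p_1=1$ otherwise. Independently for each $j\ge2$, let $p_j$ take each of the values $2\alpha/m,3\alpha/m,\dots,\alpha$ with probability $\alpha/(m-1)$, and the value $1$ otherwise. The distribution functions sum to $\alpha i$ at $\alpha i/m$, so~\eqref{eqn:compound} holds.

If nothing is rejected, then $p_1=1$, and $\sum_{j\ge2}\One{p_j\le\alpha i/m}\le i-1$ for all $i\in[m]$. Any fixed number of these counts converge jointly in law to the variables $M(\alpha(i-1))$. Applying~\eqref{eqn:ballot} with $\theta=\alpha$ and $v=0$ gives
\[\limsup_{m\to\infty}\PP{\Sbh=\varnothing}\le(1-\alpha)\cdot(1-\alpha)e^\alpha.\]
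To conclude, note that $\fdr=1-\mathbb{P}\{\Sbh=\varnothing\}$ under the global null, and that $1-(1-\alpha)^2e^\alpha=\alpha+\alpha^2/2+\mathcal{O}(\alpha^3)$.

\section{Proofs of supporting lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:two}}

Write $F_j=\PP{p_j\le s_2}$ and $t=t_2=\sum_jF_j$. We may assume that $t>0$. For $A\subseteq[n]$ with $|A|\le2$, consider the event
\[\big\{I\le2\textnormal{ and }\{j\in[n]:p_j\le s_2\}=A\big\}.\]
Let $\pi_A$ be its probability. Let $\nu_A$ be its probability after $p_j$ is replaced by $0$ for every $j\in A$. We abbreviate $\pi_{\{k,l\}}$ to $\pi_{kl}$, and so on. Then $\sum_A\pi_A=\PP{I\le2}$, and
\begin{equation}\label{eqn:nu}
\pi_A=\nu_A\prod_{j\in A}F_j,\qquad\nu_A\le\PP{I\le2},\qquad\nu_A\ge(1-F_k)\,\nu_{A\cup\{k\}}\quad(k\notin A,\ |A|\le1).
\end{equation}
The first relation follows from independence, and the second from the monotonicity of $\{I\le2\}$. For the third, the event defining $\nu_{A\cup\{k\}}$ is independent of $p_k$. Its intersection with $\{p_k>s_2\}$ is contained in the event defining $\nu_A$.

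Relabel the nulls so that $\nu_1=\max_j\nu_j$. Then
\[\PP{I=1}=\sum_j\PP{p_j\le s_1}\,\nu_j\le t_1\nu_1,\]
and so, by~\eqref{eqn:nu},
\[V_1\le\nu_1=(1-F_1)\nu_1+F_1\nu_1\le\pi_\varnothing+\pi_1.\]
Next fix $l\ne1$. We combine the bounds $\nu_l\ge(1-F_k)\nu_{kl}$ over $k\ne l$ with weights $F_k/t$, whose sum is at most one. Multiplying by $F_l$ gives
\[\pi_l\ge\sum_{k\ne l}\frac{1-F_k}{t}\,\pi_{kl}.\]
Since $\PP{I=2}=\sum_{k<l}\pi_{kl}$, it follows that
\[V_2-\PP{I\le2}\le\Big(\frac2t-1\Big)\sum_{k<l}\pi_{kl}-\sum_{l\ne1}\sum_{k\ne l}\frac{1-F_k}{t}\,\pi_{kl}.\]
On the right, a pair $\{k,l\}$ not containing $1$ has coefficient $(F_k+F_l)/t-1\le0$. A pair $\{1,l\}$ has coefficient $(1-u)/(F_1+u)$, where $u=t-F_1$. Moreover, \eqref{eqn:nu} gives $\sum_{l\ne1}\pi_{1l}\le F_1u\,\PP{I\le2}$. Therefore
\[V_2-\PP{I\le2}\le\frac{F_1u(1-u)_+}{F_1+u}\,\PP{I\le2}\le\frac{u(1-u)_+}{1+u}\,\PP{I\le2}.\]
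The last fraction has maximum $3-2\sqrt2$, attained at $u=\sqrt2-1$.

\subsection{Proof of Lemma~\ref{lem:hazard}}

We need the Bernoulli case of the theorem of \citet{efron}. Let $\xi_1,\dots,\xi_r$ be independent Bernoulli variables with sum $N$, and let $\psi$ be coordinatewise nonincreasing. Then $\EE{\psi(\xi)\mid N=k}$ is nonincreasing in $k$ on the support of $N$.

For completeness, we recall the proof. Discard any constant $\xi_j$'s, and induct on $r$. Let $N'=N-\xi_r$ and $f_b(k)=\EE{\psi(\xi_1,\dots,\xi_{r-1},b)\mid N'=k}$. The mass function of $N'$ is log-concave, so $\PP{\xi_r=1\mid N=k}$ is nondecreasing in $k$. The values of $\xi_r$ given $N=k$ and given $N=k+1$ can thus be coupled to equal $(0,0)$, $(0,1)$ or $(1,1)$. These cases require $f_0(k)\ge f_0(k+1)$, $f_0(k)\ge f_1(k)$ and $f_1(k-1)\ge f_1(k)$, respectively. The second holds by monotonicity of $\psi$, and the others by induction.

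Now take $\xi_j=\One{p_j\le s_\ell}$ and $\psi(\xi)=\PP{I\le\ell\mid\xi}$. Given $\xi$, the $p_j$'s are independent, and changing $\xi_j$ from $1$ to $0$ makes $p_j$ larger. So $\psi$ is nonincreasing, and hence so is $g(k)=\PP{I\le\ell\mid N_\ell=k}$. We may assume that $\PP{N_\ell=\ell}>0$. The lemma then follows from
\[\PP{I=\ell}=g(\ell)\,\PP{N_\ell=\ell},\qquad\PP{I\le\ell}\ge g(\ell)\,\PP{N_\ell\le\ell}.\]

\subsection{Comparison with the Poisson distribution}

We use two results of \citet[Corollary~2.1 and Theorem~4]{hoeffding}.
\begin{itemize}
\item[(H1)] Fix a function $g$, a mean $t$, and a number of summands. The maximum of $\EE{g(N)}$ over the corresponding Bernoulli sums is attained by a shifted binomial $a+\Bin(r,p)$, where $a\ge0$ is an integer.
\item[(H2)] If $N$ is a Bernoulli sum with mean $t$, and $k\ge t$ is an integer, then $\PP{N\le k}\ge\PP{\Pois(t)\le k}$.
\end{itemize}
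Hoeffding states (H2) with a binomial on the right. The form above follows by adding zero summands and taking a limit.

Write $P_t(k)=e^{-t}t^k/k!$, and let
\[E_\ell(t)=\frac{P_t(\ell)}{\sum_{k=0}^\ell P_t(k)}\]
denote Erlang's loss function.

\begin{lemma}\label{lem:poisson}
If $0<t\le\ell-\sqrt\ell$, then $H_\ell(t)\le E_\ell(t)$.
\end{lemma}

\begin{proof}
By (H2), it suffices to prove that $\PP{N=\ell}\le P_t(\ell)$ for every Bernoulli sum with mean $t$. By (H1), we may take $N=a+\Bin(r,y/r)$ with $y=t-a$. Put $k=\ell-a$ and $d=\ell-t=k-y$, so that $d^2\ge\ell\ge k$. We may assume that $y>0$ and $r\ge k$, since otherwise $\PP{N=\ell}=0$.

Let $\phi(x)=-\log(1-x/r)$. Direct integration gives
\begin{equation}\label{eqn:ratio}
\begin{split}
\log\frac{\PP{\Bin(r,y/r)=k}}{P_y(k)}&=y+(r-k)\log\Big(1-\frac yr\Big)+\sum_{i=0}^{k-1}\log\Big(1-\frac ir\Big)\\
&=\int_0^k\big\{\phi(z\wedge y)-\phi(\lfloor z\rfloor)\big\}\,\mathrm{d}z.
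\end{split}
\end{equation}
For each $z$, either $\lfloor z\rfloor\le z\wedge y\le y$, or $z\wedge y=y<\lfloor z\rfloor$. In both cases, convexity bounds the integrand by $\phi'(y)(z\wedge y-\lfloor z\rfloor)$. So the integral is at most $\phi'(y)(k-d^2)/2\le0$. This proves that $\PP{N=\ell}\le P_{k-d}(k)$.

It remains to show that $P_{K-d}(K)\ge P_{K-1-d}(K-1)$ for $k<K\le\ell$. With $Y=K-d>1$, the logarithm of the ratio of the two sides is
\[(K-1)\log\frac{Y}{Y-1}-1-\log\frac KY\ \ge\ \frac{d-1/2}{Y-1/2}-\frac{d}{\sqrt{KY}}.\]
Here we used the fact that the logarithmic mean lies between the geometric and arithmetic means. Since $K\le d^2$, we have $Y/K\le1-1/d$, and hence
\[\frac{d}{\sqrt{KY}}\le\frac{d\sqrt{1-1/d}}{Y}\le\frac{d-1/2}{Y}.\]
The logarithm is therefore nonnegative.
\end{proof}

Larger means are handled by thinning.

\begin{lemma}\label{lem:thin}
The function $t\mapsto H_\ell(t)/t^\ell$ is nonincreasing. Consequently, for $\ell\ge2$, the supremum defining $\Delta_\ell(c)$ may be restricted to $t\le(\ell-1)/c$.
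\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$. For $k\ge\ell\ge i$ we have $\binom{k}{\ell-i}\le\binom k\ell\binom\ell i$, so
\[\frac{\PP{\Bin(k,\lambda)\le\ell}}{\PP{\Bin(k,\lambda)=\ell}}\le\sum_{i=0}^\ell\binom\ell i\Big(\frac{1-\lambda}{\lambda}\Big)^i=\lambda^{-\ell}.\]
Let $N$ be a Bernoulli sum with mean $t$, and keep each success independently with probability $\lambda$. The result $N'$ is a Bernoulli sum with mean $\lambda t$. With $z=\PP{N'\le\ell<N}$, the display gives
\[\PP{N'=\ell\mid N'\le\ell}\ge\lambda^\ell\,\frac{\PP{N=\ell}+z}{\PP{N\le\ell}+z}\ge\lambda^\ell\,\PP{N=\ell\mid N\le\ell}.\]
This proves the first claim. The second follows because $(\ell/t-c)t^\ell$ is nonnegative and decreasing on $[(\ell-1)/c,\ell/c]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sequence}}

Take $c_2=1.172$ and $c_3=1.292$, and take $c_4,\dots,c_{20}$ from Table~\ref{tab}. The table also gives upper bounds on
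\[G_\ell=\max_{t>0}\Big(\frac\ell t-c_{\ell-1}\Big)E_\ell(t),\]
and in every column $G_\ell\le c_\ell-c_{\ell-1}$. To check an entry, put $x=\ell/t$. Then
\[\frac1{E_\ell(t)}=S(x):=\sum_{i=0}^\ell\frac{\ell!}{(\ell-i)!\,\ell^i}\,x^i\]
is strictly convex. So $(x-c_{\ell-1})/S(x)$ is unimodal on $x\ge c_{\ell-1}$, with its maximum at the unique root there of $S(x)=(x-c_{\ell-1})S'(x)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccccc}
$\ell$&4&5&6&7&8&9&10&11&12\\\hline
$G_\ell\le$&.06983&.04509&.03100&.02226&.01652&.01257&.00976&.00770&.00616\\
$c_\ell$&1.3620&1.4071&1.4382&1.4605&1.4771&1.4897&1.4995&1.5073&1.5135\\[8pt]
$\ell$&13&14&15&16&17&18&19&20&\\\hline
$G_\ell\le$&.00498&.00407&.00336&.00279&.00233&.00196&.00166&.00141&\\
$c_\ell$&1.5185&1.5226&1.5260&1.5288&1.5312&1.5332&1.5349&1.5364&
\end{tabular}
\caption{The constants in Lemma~\ref{lem:sequence}.}\label{tab}
\end{table}

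By Lemma~\ref{lem:thin}, we must show that
\begin{equation}\label{eqn:step}
\Big(\frac\ell t-c_{\ell-1}\Big)\PP{N=\ell}\le(c_\ell-c_{\ell-1})\,\PP{N\le\ell}
\end{equation}
for every Bernoulli sum $N$ with mean $t\le(\ell-1)/c_{\ell-1}$. For $\ell=3$ and $\ell=4$, this range implies $t\le1.71$ and $t\le2.33$, respectively. For fixed $t$, the inequality is linear in the law of $N$, so by (H1) we may take $N=a+\Bin(r,p)$. Write $h=\PP{N=\ell\mid N\le\ell}$.

\paragraph{The cases $\ell=3,4$ with $a\ge1$.}
Here $N-1$ is a Bernoulli sum with mean $t-1\le\ell-2$. By (H2),
\[h\le\PP{N\ge\ell}\le\PP{\Pois(t-1)\ge\ell-1}.\]
The product of the right-hand side with $\ell/t-c_{\ell-1}$ is at most $0.093$ on $[1,1.71]$ when $\ell=3$. It is at most $0.065$ on $[1,2.33]$ when $\ell=4$. These values are below the required $0.12$ and $0.07$.\footnote{These two functions, and the one in the case $\ell=4$, $a=0$ below, are each a product of a decreasing factor and an increasing factor. Endpoint bounds on a grid of mesh $0.01$ suffice to certify the required values $0.12$ and $0.07$.}

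\paragraph{The case $\ell=3$ with $a=0$.}
We may assume that $r\ge3$. Put $\eta=1/r\in(0,\frac13]$, $w=3/t-3\eta>0$ and $D=(1-\eta)(1-2\eta)$. The binomial formula gives
\[\frac1h=1+\frac{(1-\eta)w+\frac23w^2+\frac29w^3}{D}.\]
We need $f:=0.12/h+1.172-3/t\ge0$. With $Y=w+1$, expanding gives
\[\tfrac{75}{4}Df=\tfrac12(Y^3-3\Omega Y)+\Gamma,\]
where
\[\Omega=12-36\eta+25\eta^2>0,\qquad\Gamma=41.725-182.925\eta+254.7\eta^2-112.5\eta^3.\]
Now $Y^3-3\Omega Y\ge-2\Omega^{3/2}$ for $Y\ge0$. Also $\Omega\le12(1-\frac32\eta)^2$, so $\sqrt\Omega\le3.465(1-\frac32\eta)$. Hence
\[\tfrac{75}{4}Df\ge\Gamma-3.465\big(1-\tfrac32\eta\big)\Omega=0.145+4.185\eta-19.035\eta^2+17.4375\eta^3.\]
This cubic is concave on $[0,\frac13]$ and positive at both endpoints, so $f>0$.

\paragraph{The case $\ell=4$ with $a=0$.}
For $t\le2$, Lemma~\ref{lem:poisson} and Table~\ref{tab} give~\eqref{eqn:step}. Now let $2<t\le2.33$ and $r\ge4$. We use~\eqref{eqn:ratio} with $k=4$ and $y=t$.

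Write $\phi(x)=x/r+\chi(x^2)$, where $\chi(v)=\sum_{j\ge2}v^{j/2}/(jr^j)$ is increasing and convex. Applying the convexity argument after~\eqref{eqn:ratio} to $\chi$ gives
\[\log\frac{\PP{N=4}}{P_t(4)}\le\frac{4-(4-t)^2}{2r}+\chi'(t^2)\Big(4t^2-\frac23t^3-14\Big)\le\frac{4-(4-t)^2}{8},\]
since $4t^2-\frac23t^3<14$ in this range. Together with (H2), this yields
\[\Big(\frac4t-1.292\Big)h\le\Big(\frac4t-1.292\Big)E_4(t)\,e^{(4-(4-t)^2)/8}.\]
The right-hand side is at most $0.069<0.07$ on $[2,2.33]$.

\paragraph{The cases $5\le\ell\le20$.}
Let $\tau=\ell-\sqrt\ell$. For $t\le\tau$, Lemma~\ref{lem:poisson} and Table~\ref{tab} give~\eqref{eqn:step}. If $\ell\ge7$, this is the whole range, because $c_{\ell-1}>1.43$ and $(\ell-1)/1.43\le\tau$. If $\ell\in\{5,6\}$ and $t>\tau$, then Lemmas~\ref{lem:poisson} and~\ref{lem:thin} give
\[\Big(\frac\ell t-c_{\ell-1}\Big)h\le\Big(\frac\ell t-c_{\ell-1}\Big)\Big(\frac t\tau\Big)^\ell E_\ell(\tau)\le\frac{c_{\ell-1}}{\ell-1}\Big(\frac{\ell-1}{c_{\ell-1}\tau}\Big)^\ell E_\ell(\tau).\]
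This is less than $0.042$ for $\ell=5$ and less than $0.025$ for $\ell=6$. Both values are below $c_\ell-c_{\ell-1}$.

\paragraph{The cases $\ell\ge21$.}
Let $c=c_{20}=1.5364$, and define $c_\ell=c_{\ell-1}+\Delta_\ell(c)$. Since $\Delta_\ell$ is nonincreasing, the required recursion holds, and it remains to bound the sum of the increments. As above, Lemmas~\ref{lem:poisson} and~\ref{lem:thin} give
\[\Delta_\ell(c)\le\sup_{x\ge c}\,(x-c)E_\ell(\ell/x).\]
Let $R(x)=\log x-1+1/x$, which is increasing for $x\ge1$ and has $R(c)>0.08$. For $x\ge c$ and $t=\ell/x$, Stirling's bound and a geometric series give
\[P_t(\ell)\le\frac{e^{-\ell R(x)}}{\sqrt{2\pi\ell}},\qquad\PP{\Pois(t)>\ell}\le\frac{P_t(\ell)}{x-1}<0.031.\]
We have $R'(x)=(x-1)/x^2\ge0.227$ on $[c,2.8]$. For $x\ge2.8$, the function $(x-c)e^{-\ell R(x)}$ is decreasing, because $\ell(x-c)R'(x)>1$. Therefore
\[\Delta_\ell(c)\le\frac{e^{-0.08\ell}}{0.969\sqrt{2\pi\ell}}\,\sup_{z\ge0}ze^{-0.227\ell z}\le0.668\,\ell^{-3/2}e^{-0.08\ell}.\]
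Split the range of $\ell$ into $[21,25]$, $[26,35]$ and $[36,\infty)$. On each part, bound $\ell^{-3/2}$ by its first value and sum the geometric series. This gives
\[\sum_{\ell\ge21}\ell^{-3/2}e^{-0.08\ell}\le0.00831+0.00676+0.00339<0.0185.\]
Hence $c_\ell\le1.5364+0.668\cdot0.0185<1.55$ for every $\ell$, which completes the proof.

\end{document}
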